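# Complete Axiomatizations of Bounded Trees and of Other Classes of Trees Defined by Their Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider classes of order-theoretic trees defined by a condition on all paths, that is, on all maximal chains. The basic example is the class of bounded trees, in which every path ends in a leaf. We show that its first-order theory is axiomatized by the tree axioms and one scheme, which solves a problem of Kellerman. More generally, for every first-order sentence $\sigma$ we axiomatize the theory of the trees whose paths all satisfy $\sigma$. The paths may also be required to be countable, well-ordered, scattered or Dedekind complete. We deduce a complete axiomatization of first-order logic with quantifiers over paths on the class of all trees, the theory that Gurevich and Shelah proved decidable.

## 1. Introduction

In this paper, we give one method for axiomatizing the first-order theories of many classes of trees defined by a condition on their paths. It applies to bounded trees, to the trees whose paths all have a given order type $\alpha<\omega^\omega$, and to the trees whose paths all satisfy a given first-order sentence. Our trees need not be well-founded or have roots or meets.

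Axiomatizations are known for several particular classes. Doets [3] treated well-founded trees, and Backofen, Rogers and Vijay-Shanker [1] treated finite trees. Kellerman and Goranko [9] treated the trees whose paths are all ordered like $\mathbb N$, like $\mathbb Z$, like $\mathbb Q$ or like $\mathbb R$. The general problem of passing from a class of linear orders to the corresponding class of trees was studied in [5], where undefinable paths are identified as the obstacle. Bounded trees are a basic case of this obstacle [7]. Kellerman [8] recently stated that their first-order theory is not known, and gave a sufficient condition for certain well-founded trees to have a bounded elementary extension. He asks for a decidable set of axioms each of whose models is, for every $n$, $n$-equivalent to a bounded tree. We provide an explicit one.

The problem also matters for branching time logic, because in a bounded tree quantification over leaves amounts to quantification over all paths. Gurevich and Shelah [6] proved that the theory of trees with path quantifiers is decidable. This gives an algorithm for the theory of bounded trees, but no explicit axioms. Reynolds axiomatized the temporal logic CTL\* [12] and presented a system for Ockhamist logic [13], in both cases using "limit closure" axioms. Our scheme is a first-order relative of these. To our knowledge, it yields the first explicit complete axiomatization of the full Gurevich–Shelah theory.

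We use a technique of Doets [3]: in an arbitrary model of the axioms, the places that cannot be replaced by something standard form a definable set, and the axioms force this set to be empty. Gheerbrant and ten Cate [4] combined it with Henkin models of second-order languages, as we do in Section 6. We also use standard tools from finite semigroups, namely induction on $\mathcal J$-classes [2] and conjugacy of Ramsey factorizations [10]. The new step concerns the paths that emerge after infinitely many replacements. We confine all of them to one $\mathcal J$-class. A single instance of our scheme then supplies one forest that can be placed on top of every one of them.

Section 2 fixes the terminology, and Section 3 states the axioms and proves them sound. Section 4 develops the operations on trees that we need. Section 5 proves completeness and shows that two simpler kinds of axiomatization are impossible. Section 6 treats path quantifiers.

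## 2. Preliminaries

### 2.1 Trees and Cones

The vocabulary consists of $<$ and finitely many unary predicates, possibly none, called *colours*. Subsets are regarded as substructures, so chains are coloured too.

**Definition 2.1 (Trees).** A *forest* is a possibly empty structure in which $<$ is a strict partial order and every set ${\downarrow}x=\{y:y\le x\}$ is a chain. Having a common lower bound is an equivalence relation on a forest, whose classes are the *components*. A *tree* is a forest with exactly one component. A *path* is a maximal chain and a *leaf* is a maximal node. A tree is *bounded* if each path has a greatest element.

A downward closed chain is a path iff no node lies strictly above all of it.

A *cone* of a tree $T$ is an upward closed subset $H$ that is itself a tree. Its *base* $b(H)$ is the set of nodes outside $H$ that lie below some node of $H$. The following facts are immediate.

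- **(C1)** $b(H)$ is a downward closed chain and lies below every node of $H$.
- **(C2)** If $H'\subsetneq H$ are cones, then $H\cap b(H')\neq\emptyset$.
- **(C3)** If $X\subseteq T$ is downward closed, the components of $T\setminus X$ are cones with bases contained in $X$.

We write $A\equiv_n B$ if $A$ and $B$ satisfy the same sentences of quantifier rank at most $n$. The classes of $\equiv_n$ are the *$n$-types*. There are finitely many, and each is described by a sentence. "Definable" always means definable with parameters.

### 2.2 Five Classes of Chains

A chain is *scattered* if it has no densely ordered subset with at least two points. A *gap* is a partition of a chain into a nonempty initial segment without greatest element and a nonempty final segment without least element. A chain is *complete* if it has no gap.

Throughout, $K$ is one of the classes $\mathsf{All},\mathsf{Ctb},\mathsf{WO},\mathsf{Sca},\mathsf{Com}$ of all, countable, well-ordered, scattered and complete chains. Each has the following properties.

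- **(K1)** $K$ is closed under initial segments, and under unions of $\omega$-sequences of chains each of which is an initial segment of the next.
- **(K2)** If $L,L'\in K$ then $L+L'\in K$, unless $K=\mathsf{Com}$ and $(L,L')$ is a gap.

**Definition 2.2.** Let $\sigma$ be a first-order sentence. A *$(\sigma,K)$-tree* is a tree in which every path belongs to $K$ and satisfies $\sigma$.

**Definition 2.3.** A chain is *definably in $K$* if it satisfies the corresponding condition below. There is no condition for $\mathsf{All}$ and $\mathsf{Ctb}$.

- $\mathsf{WO}$: every nonempty definable subset has a least element.
- $\mathsf{Com}$: there is no definable gap.
- $\mathsf{Sca}$: no definable convex subset is divided by a definable equivalence relation into two or more convex classes that are densely ordered.

**Theorem 2.4 (Doets [3]).** *Let $K\in\{\mathsf{WO},\mathsf{Sca},\mathsf{Com}\}$. A chain with finitely many colours that is definably in $K$ is, for every $m$, $m$-equivalent to a chain in $K$.*

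## 3. The Axiomatizations

For a formula $\rho(x,y)$, possibly with parameters, we use the abbreviations

$$
\begin{aligned}
\delta(x)&:=\exists y\,\rho(x,y),\\
\mathrm{Ser}(\rho)&:=\exists x\,\delta(x)\wedge\forall x\forall y\,\big(\rho(x,y)\to x<y\wedge\delta(y)\big),\\
\mathrm{Top}(\rho,z)&:=\exists w\,(w<z\wedge\delta(w))\\
&\quad\wedge\ \forall w\,\big(w<z\wedge\delta(w)\to\exists x\exists y\,(w\le x\wedge y<z\wedge\rho(x,y))\big)\\
&\quad\wedge\ \neg\exists v\,\big(\delta(v)\wedge\forall w\,(w<z\wedge\delta(w)\to w<v)\big).
\end{aligned}
$$

Thus $\mathrm{Ser}(\rho)$ says that $\rho$-steps go upwards and can always be continued. The formula $\mathrm{Top}(\rho,z)$ says that the $\delta$-nodes below $z$ form a nonempty chain, that $\rho$-steps occur cofinally in it, and that no $\delta$-node lies above it.

Write $\varphi^{\le y}$ for $\varphi$ with its quantifiers restricted to ${\downarrow}y$.

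**Definition 3.1 (Transient formulas).** Let $\theta(u,x,y)$ be a formula with no other free variables. A *$\theta$-pair over $u$* is a pair $(x,y)$ with $u\le x<y$ and $\theta^{\le y}(u,x,y)$. Such pairs are *cofinal* in a chain if for every $w$ there is one with $w\le x$. We call $\theta$ *$\sigma$-transient* if no chain satisfying $\sigma$ has a point over which the $\theta$-pairs are cofinal.

Transience is the validity of a first-order sentence on chains. It can therefore be tested on countable chains, and it is decidable by Rabin's theorem [11].

---

- **Tree.** $<$ is a strict partial order, each ${\downarrow}x$ is a chain, and any two nodes have a common lower bound.
- **Lin$_K$.** Each ${\downarrow}x$ satisfies Definition 2.3, for all sets and relations definable in the tree.
- **Leaf$_\sigma$.** $\neg\exists y\,(x<y)\to\sigma^{\le x}$.
- **Gen$_\sigma$.** $\mathrm{Ser}(\rho)\wedge\forall x\forall y\,\big(\rho(x,y)\to u\le x\wedge\theta^{\le y}(u,x,y)\big)\to\exists z\,\mathrm{Top}(\rho,z)$, for every $\rho$ and every $\sigma$-transient $\theta$.

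*Figure 1. The axioms $\mathrm{Ax}(\sigma,K)$. Free variables are universally quantified.*

---

- **Bd.** $\mathrm{Ser}(\rho)\to\exists z\,\mathrm{Top}(\rho,z)$, for every $\rho$.

*Figure 2. The scheme for bounded trees.*

---

**Proposition 3.2 (Soundness).** *Every $(\sigma,K)$-tree satisfies $\mathrm{Ax}(\sigma,K)$, and every bounded tree satisfies Bd.*

*Proof.* Only Gen$_\sigma$ and Bd need an argument. Assume $\mathrm{Ser}(\rho)$ and build an increasing transfinite sequence of $\delta$-nodes. Choose $x_{\alpha+1}$ with $\rho(x_\alpha,x_{\alpha+1})$. At a limit, choose a $\delta$-node above all previous ones if there is one, and stop otherwise. The process stops at some limit ordinal. Let $I=\bigcup_\alpha{\downarrow}x_\alpha$.

The chain $I$ is not a path. In the case of Bd, this is because it has no greatest element. In the case of Gen$_\sigma$, the $\theta$-pairs over $u$ are cofinal in $I$, so $I\not\models\sigma$. Hence some $z$ lies above $I$. No $\delta$-node lies above $I$, so every $\delta$-node below $z$ belongs to $I$. This gives $\mathrm{Top}(\rho,z)$. ∎

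The next two sections prove that these axioms are complete.

## 4. Operations on Trees

### 4.1 Sums and Substitutions

**Definition 4.1 (Contexts).** A *context* is a forest with a distinguished downward closed chain, its *spine*, given by an extra unary predicate. The *sum* $\bigoplus_{i\in L}c_i$ of contexts indexed by a chain $L$ is their disjoint union, in which the spine of $c_i$ is placed below all of $c_j$ whenever $i<j$. Its spine is the union of the spines.

A forest $F$ may occur as a last summand, with empty spine. We write $c\cdot F$ for the forest underlying $c\oplus F$. For cones $H'\subseteq H$, we regard $H\setminus H'$ as a context with spine $H\cap b(H')$, so that $H=(H\setminus H')\cdot H'$. To *replace* a cone by a tree is to remove the cone and put the tree above its base.

**Lemma 4.2 (Composition).**

1. *If $c_i\equiv_k d_i$ for all $i\in L$, then $\bigoplus c_i\equiv_k\bigoplus d_i$. More generally, two sums are $k$-equivalent if their index chains, coloured by the $k$-types of the summands, are $k$-equivalent.*
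2. *Replacing pairwise disjoint cones of a tree by $k$-equivalent trees gives a $k$-equivalent tree.*

*Both statements allow extra unary predicates, and a distinguished node in a part that is left unchanged.*

*Proof.* This is the usual composition of Ehrenfeucht–Fraïssé strategies. Duplicator follows a winning strategy in each pair of corresponding summands or cones, and copies moves in unchanged parts. In (1), she matches summands by her strategy on the index chains. The order between nodes of different summands depends only on the indices and on membership in the spines. In (2), nodes of different cones are incomparable, and an unchanged node is below a node of a cone iff it lies in the base. So the resulting map is a partial isomorphism. ∎

Consequently sums, and the operation $c\cdot F$, are well defined on $n$-types. The $n$-type of a context also determines that of its spine.

### 4.2 Infinite Products in a $\mathcal J$-Class

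Consider a finite category, with composition written from left to right. An arrow $a$ is a *factor* of $b$ if $b=xay$ for some $x,y$. A *$\mathcal J$-class* is an equivalence class of arrows that are factors of each other. An *ideal* is a set of arrows that contains every arrow having a factor in it. We shall often use the following observation: an arrow that has a factor in a $\mathcal J$-class $J$, and is a factor of a member of $J$, lies in $J$.

**Definition 4.3.** A *$J$-run* is a composable sequence $h_0,h_1,\dots$ such that every $h_i$ and every product $h_0\cdots h_i$ lies in the $\mathcal J$-class $J$.

Suppose that each arrow $a$ carries an $n$-type of contexts $[a]$, with $[ab]=[a]\oplus[b]$. We abbreviate $[h_i]\oplus[h_{i+1}]\oplus\cdots$ to $[h_i,h_{i+1},\dots]$. The next lemma is a form of the conjugacy argument for $\omega$-semigroups [10].

**Lemma 4.4.** *Let $(g_i)$ and $(h_i)$ be $J$-runs with $g_0=h_0$.*

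1. *$[g_0,g_1,\dots]=[h_0,h_1,\dots]$.*
2. *For each $i\ge1$ there are $j\ge1$ and an arrow $v$ from the source of $h_i$ to the source of $g_j$ such that $[h_i,h_{i+1},\dots]=[v]\oplus[g_j,g_{j+1},\dots]$.*

*Proof.* We first note:

$$\text{if } a,ab\in J, \text{ then } a=abw \text{ for some } w.\tag{$*$}$$

Indeed, $a=xaby$ for some $x,y$, so $a=x^ka(by)^k$ for all $k$. Choosing $k\ge1$ with $(by)^k$ idempotent gives $a=a(by)^k$.

By Ramsey's theorem there are indices $i<i_0<i_1<\cdots$ such that all products $h_{i_k}\cdots h_{i_l-1}$ with $k<l$ equal one arrow $f$. Then $f$ is an idempotent in $J$, and $p=h_0\cdots h_{i_1-1}$ satisfies $pf=p$. In the same way, $(g_i)$ yields indices $j_0<j_1<\cdots$, an idempotent $e\in J$, and $p'=g_0\cdots g_{j_1-1}$ with $p'e=p'$.

By $(*)$ and $g_0=h_0$, there are $x,y$ with $p'=px$ and $p=p'y$. We may assume $x=fxe$ and $y=eyf$. Choose $k\ge1$ such that $f'=(xy)^k$ and $(yx)^k$ are idempotent. Since $pf'=p$ and $f'=ff'=f'f$, we have $f'\in J$. By $(*)$, $f=f'w$ for some $w$, so $f'=f'f=f'f'w=f$. Symmetrically, $(yx)^k=e$. Therefore

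$$[f,f,\dots]=[x,y,x,y,\dots]=[x]\oplus[e,e,\dots].$$

Prefixing $[p]$ gives (1). For (2), take $j=j_1$ and $v=h_i\cdots h_{i_1-1}x$. ∎

### 4.3 Replacing Finitely Many Chains

**Lemma 4.5.** *Let $K\in\{\mathsf{WO},\mathsf{Sca},\mathsf{Com}\}$, and let $C$ be a definable cone of a tree $M$ satisfying Lin$_K$. For all $a_1,\dots,a_r\in C$ and all $m$, there is a tree $N$ with nodes $b_1,\dots,b_r$ such that $(N,\bar b)\equiv_m(C,\bar a)$ and every ${\downarrow}b_j$ is in $K$.*

*Proof.* As $m$ is arbitrary, we may treat the $a_j$ as singleton colours, and assume that $m$ exceeds the ranks of the few fixed properties transferred below. We use induction on $r$. The case $r=0$ is trivial.

Let $P=C\cap{\downarrow}a_1$, and put $I(y)=P\cap{\downarrow}y$ for $y\in C$. Let $L=\{I(y):y\in C\}$, ordered by inclusion. Call $I\in L$ *real* if it has a greatest element. The real points of $L$ correspond to the nodes of $P$, and

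$$\text{if } I\subsetneq I' \text{ in } L, \text{ the interval } (I,I'] \text{ contains a real point.}\tag{$\dagger$}$$

Let $F_I=\{y\in C:I(y)=I\}$, with spine $F_I\cap P$. This spine is a singleton if $I$ is real, and is empty otherwise. Then $C$, with spine $P$, is the sum $\bigoplus_{I\in L}F_I$. Colour each $I$ by the $m$-type of $F_I$. Every relation definable in this coloured chain pulls back along $y\mapsto I(y)$ to a relation definable in $M$.

We check that $L$ is definably in $K$.

- $\mathsf{WO}$. Given a nonempty definable $S\subseteq L$, let $p\in P$ be least such that $I(p)$ includes a member of $S$. By $(\dagger)$ it includes at most two, so $S$ has a least member.
- $\mathsf{Com}$. By $(\dagger)$, a definable gap of $L$ restricts to a gap among the real points. This gives a definable gap of ${\downarrow}a_1$.
- $\mathsf{Sca}$. Suppose a convex subset of $L$ is definably divided into two or more densely ordered convex classes. By $(\dagger)$, strictly between any two classes there is one containing a real point. Restricting to the real points contradicts Lin$_K$.

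Theorem 2.4 gives $L'\equiv_m L$ with $L'\in K$. For each point of $L'$, take a copy of some $F_I$ of the type named by its colour, and let $N'$ be the sum. By Lemma 4.2, $N'\equiv_m C$ as contexts. So $N'$ is a tree with distinguished nodes $b_j$, and its spine is ${\downarrow}b_1$.

This spine is ordered like the real points of $L'$, that is, those whose summand has a nonempty spine. Hence it is in $K$ when $K$ is $\mathsf{WO}$ or $\mathsf{Sca}$. If $K=\mathsf{Com}$, then for non-real $I\in L$ the set $P\setminus I$ has a least element by Lin$_K$, so $I$ has a real immediate successor. The same holds in $L'$. As $L'$ is complete, its real points therefore have no gap either.

If $b_j\le b_1$, then ${\downarrow}b_j\in K$ by (K1). Any other $b_j$ lies in a component $H$ of $N'\setminus{\downarrow}b_1$. This is a copy of a component of $C\setminus P$, which is a definable cone containing fewer than $r$ distinguished nodes. Replace each such $H$ using the induction hypothesis, and call the result $N$. Then $N\equiv_m C$, and ${\downarrow}b_j$ is the sum of the two chains ${\downarrow}b_j\cap{\downarrow}b_1$ and ${\downarrow}b_j\setminus{\downarrow}b_1$, both in $K$. If $K=\mathsf{Com}$, they do not form a gap, because this is a first-order property of $(C,\bar a)$ guaranteed by Lin$_K$. Now apply (K2). ∎

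## 5. Assembling the Pieces: Completeness

Until Theorem 5.5, we fix $\sigma$, a class $K\ne\mathsf{All}$, a countable model $M$ of $\mathrm{Ax}(\sigma,K)$, and $n\ge2$ that is at least the quantifier rank of $\sigma$. "Type" and $\mathrm{tp}$ refer to $n$-types.

### 5.1 Drafts and Operations on Drafts

A *state* is a pair $(\tau,t)$, where $\tau$ is the type of a possibly empty chain and $t$ is the type of a tree. An *arrow* from $(\tau,t)$ to $(\tau',t')$ consists of these two states and a type of contexts $c$ such that

$$t=c\cdot t'\qquad\text{and}\qquad\tau'=\tau+(\text{the type of the spine of }c).$$

For such an arrow $a$ we put $[a]=c$. Arrows compose by $\oplus$ and form a finite category $\mathcal A$.

Given a state $(\tau,t)$ and a tree $T$ of type $t$, each cone $H$ of $T$ has the state $(\tau+\mathrm{tp}\,b(H),\ \mathrm{tp}\,H)$. For cones $H'\subseteq H$, the context $H\setminus H'$ gives an arrow $\langle H,H'\rangle$ between their states, and

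$$\langle H,H'\rangle\langle H',H''\rangle=\langle H,H''\rangle.$$

In $M$, we take $\tau$ to be the type of the empty chain.

**Definition 5.1 (Drafts).** A *draft* for $(\tau,t)$ is a pair $(T,X)$, where $T$ is a tree of type $t$ and $X\subseteq T$ is nonempty and downward closed, subject to two conditions. Here the *holes* are the components of $T\setminus X$.

- **(D1)** Every path $P$ of $T$ with $P\subseteq X$ is in $K$, and $\tau+\mathrm{tp}\,P\models\sigma$.
- **(D2)** For every hole $H$, we have $b(H)\in K$. If $K=\mathsf{Com}$, then $b(H)$ has a greatest element or $H$ has a least one.

The *exit* of a hole $H$ is the arrow $\langle T,H\rangle$. The draft is *full* if for every $x\in T$ there is $x'\in X$ with $(T,x)\equiv_{n-1}(T,x')$.

Our aim is a draft without holes for the state of $M$.

**Lemma 5.2 (Refinement).** *Let $(T,X)$ be a draft for $q$. For some of its holes $H$, let $(T_H,X_H)$ be a draft for the state of $H$. Replace each such $H$ by $T_H$, and add $X_H$ to $X$. The result is a draft for $q$, which is full if $(T,X)$ is. An untouched hole keeps its exit, and a hole $H'$ of $T_H$ gets the exit $\langle T,H\rangle\langle T_H,H'\rangle$.*

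*Proof.* The statements about types, exits and fullness follow from Lemma 4.2.

Let $Q\in K$ be a nonempty downward closed chain of $T_H$. If $H$ has a least element, so does $T_H$. Hence $b(H)+Q\in K$ by (D2) and (K2). Applied to the bases of the holes of $T_H$, this gives (D2).

A path of the new tree that lies in $X$ is also a path of $T$. Any other path that lies in the enlarged $X$ is $b(H)+Q$ for a path $Q\subseteq X_H$ of some $T_H$. In both cases (D1) follows. ∎

Call a cone of $M$ *basic* if it is $M$ or a component of some $M\setminus{\downarrow}a$. A cone $H$ with $b(H)\subseteq{\downarrow}a$ for some $a\notin H$ is basic. The basic cones other than $M$ are uniformly definable from two parameters, namely $a$ and a member of the cone. So we can quantify over them in $M$, and conditions on the arrows between them are definable.

If $K=\mathsf{Com}$, we also have:

> **(G)** A definable cone $H\ne M$ whose base has no greatest element has a least element.

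Indeed, for $v\in H$ the pair $(b(H),\,H\cap{\downarrow}v)$ is not a gap, and the least element of $H\cap{\downarrow}v$ is least in $H$.

**Lemma 5.3.** *The state of any definable cone $C$ of $M$ has a full draft each of whose exits is $\langle C,H\rangle$ for some basic $H\subsetneq C$.*

*Proof.* Let $(\tau,t)$ be the state of $C$. Choose $a_1,\dots,a_r\in C$ realizing all $(n-1)$-types of pairs $(C,a)$, and let $X=C\cap\bigcup_j{\downarrow}a_j$.

A chain contained in $X$ is contained in a single ${\downarrow}a_j$. Hence every component of $C\setminus X$ is basic. Likewise, a path $P\subseteq X$ of $C$ equals $C\cap{\downarrow}a_j$ for a leaf $a_j$, so $\tau+\mathrm{tp}\,P\models\sigma$ by Leaf$_\sigma$. If $K=\mathsf{Ctb}$, then $(C,X)$ is the required draft.

Otherwise, observe that the following are first-order properties of $(C,\bar a)$:

- the tree has type $t$, and $\bar a$ realizes all its $(n-1)$-types of nodes;
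- if $a_j$ is a leaf, then $\tau+\mathrm{tp}(C\cap{\downarrow}a_j)\models\sigma$;
- for each $x\notin X$, the arrow leading to the component of $x$ belongs to the finite set of arrows $\langle C,H\rangle$ with $H$ a component of $C\setminus X$.

Apply Lemma 4.5 with $m$ above their ranks, and let $Y=\bigcup_j{\downarrow}b_j$. Every downward closed chain in $Y$ is in $K$. The second half of (D2) depends only on the exit, so it holds by (G). Thus $(N,Y)$ is as required. ∎

### 5.2 The Main Lemma

**Lemma 5.4.** *Let $\mathcal I$ be an ideal of $\mathcal A$ and let $C$ be a basic cone. The state of $C$ has a full draft all of whose exits lie in*

$$E=\mathcal I\cap\{\langle C,H\rangle: H\subsetneq C\text{ basic}\}.$$

*Proof.* We use downward induction on $|\mathcal I|$, for all $C$ at once. If $\mathcal I$ contains all arrows, Lemma 5.3 applies. Otherwise, choose an arrow outside $\mathcal I$ with as many factors as possible, and let $J$ be its $\mathcal J$-class. Then $J\cap\mathcal I=\emptyset$, and $\mathcal I\cup J$ is an ideal, for which the lemma holds.

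Let $(\tau,t)$ be the state of $C$. Call an arrow $r$ with this source *solvable* if $r\in E$, or if its target has a draft with $rh\in E$ for all exits $h$. Lemma 5.2 gives:

> **(S)** If the target of $r$ has a draft such that $rh$ is solvable for every exit $h$, then $r$ is solvable.

Call a basic cone $G\subsetneq C$, and also the arrow $\langle C,G\rangle$, *bad* if $\langle C,G\rangle$ is not solvable. No bad arrow lies in $\mathcal I$, since it would then lie in $E$. If there are no bad cones, we obtain the required draft by refining the one from Lemma 5.3. So we assume that there is a bad cone, and derive a contradiction.

*Claim 1.* The target of each bad arrow $r$ has a full draft $D_r$ such that, for every exit $h$, either $rh$ is solvable, or $rh$ is bad and $h,rh\in J$. Moreover, every bad cone $G$ contains a bad cone $G'\subsetneq G$ with $\langle G,G'\rangle,\langle C,G'\rangle\in J$.

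*Proof of claim.* Let $r=\langle C,G\rangle$, and apply the induction hypothesis to $G$ and $\mathcal I\cup J$. Each exit is some $h=\langle G,G'\rangle\in\mathcal I\cup J$ with $G'\subsetneq G$ basic. If $rh=\langle C,G'\rangle$ is not solvable, it is bad. Then neither $rh$ nor its factor $h$ is in $\mathcal I$, so both are in $J$. By (S), this happens for at least one exit. ⊣

Together with (C2), the claim shows:

> **(B)** Every bad cone contains a node that lies in the base of a bad cone.

Fix a bad cone $G_0$ with $s=\langle C,G_0\rangle\in J$. For every bad $G\subseteq G_0$, the arrow $\langle C,G\rangle$ has the factor $s$ and is not in $\mathcal I$, so it is in $J$. We shall show that $s$ is solvable.

Let $\pi(a)$ be the type of the spine of $[a]$. Then $\pi$ is a functor into the finite monoid of types of chains. It maps $J$ into a $\mathcal J$-class $J_0$, and $J$-runs to $J_0$-runs. By Claim 1, some $J$-run starts with $s$. Regard a chain as a context that is its own spine. Then, by Lemma 4.4(1), all $J_0$-runs starting with $\pi(s)$ have the same sum, which we call $\lambda$.

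*Claim 2.* Suppose $\tau+\lambda\not\models\sigma$. Then there are bad cones $G_0\supsetneq G_1\supsetneq\cdots$ such that:

- $g_0=s$ and $g_i=\langle G_{i-1},G_i\rangle$, for $i\ge1$, form a $J$-run;
- the forest $Z=\bigcap_iG_i$ is nonempty;
- every component $Z'$ of $Z$ is a definable cone whose base has no greatest element, and $\langle C,Z'\rangle$ is solvable.

*Proof of claim.* By (B), choose $u\in G_0$ in the base of a bad cone. Let $\Delta$ be the set of nodes $x\ge u$ that lie in the base of a bad cone. Let $\rho(x,y)$ say that $x,y\in\Delta$ and that there are bad cones $G\supsetneq G'$ with

$$x\in b(G),\qquad y\in G',\qquad\langle G,G'\rangle\in J.$$

Badness of a basic cone depends only on an arrow, so $\rho$ is definable. By Claim 1 and (B), every $x\in\Delta$ has a $\rho$-successor. Hence $\delta$ defines $\Delta$, and $\mathrm{Ser}(\rho)$ holds.

Let $p=\mathrm{tp}(C\cap{\downarrow}u)$. Let $\theta(u',x,y)$ say

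$$\mathrm{tp}({\downarrow}u')=\tau+p,\qquad\mathrm{tp}\,(x,y]\in J_0,\qquad p+\mathrm{tp}\,(u',y]\in J_0.$$

Suppose $\rho(x,y)$, with witnesses $G,G'$, and let $y\in b(G'')$ with $G''$ bad. Then $G''\subseteq G_0$. Each of the chains

$$G\cap b(G'),\qquad(x,y],\qquad C\cap{\downarrow}y,\qquad C\cap b(G'')$$

is a convex part of the next, and the first and the last have types in $J_0$. So all four do, and $\theta^{\le y}(u,x,y)$ holds.

We next show that $\theta$ is $\sigma$-transient. Let the $\theta$-pairs over a point $y_0$ be cofinal in a countable chain $L$. Choose a cofinal sequence of such pairs with $y_0\le x_1<y_1\le x_2<y_2\le\cdots$, and put $l_i=\mathrm{tp}\,(y_{i-1},y_i]$. Write $p=\pi(s)+p_1$, where $p_1=\mathrm{tp}(G_0\cap{\downarrow}u)$. In the sequence

$$\pi(s),\quad p_1+l_1,\quad l_2,\quad l_3,\quad\dots$$

every term has a factor in $J_0$ and every partial sum is in $J_0$. So it is a $J_0$-run. Hence $\mathrm{tp}\,L=\tau+\lambda$, and $L\not\models\sigma$.

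Now Gen$_\sigma$ gives a node $z$ with $\mathrm{Top}(\rho,z)$. Let $A=\{w\in\Delta:w<z\}$. As $M$ is countable, there is a sequence of $\rho$-pairs $x_1<y_1\le x_2<y_2\le\cdots$ cofinal in $A$. Let $G_i^-\supsetneq G_i$ witness $\rho(x_i,y_i)$. Since $x_i\in G_{i-1}\cap b(G_i^-)$, we have $G_i^-\subsetneq G_{i-1}$. Thus $g_i$ has a factor in $J$ and is a factor of $\langle C,G_i\rangle\in J$. So $(g_i)$ is a $J$-run.

Each $G_i$ contains $y_i$ and lies above $x_i$. Therefore $Z$ is the set of nodes above all of $A$. It is definable, it contains $z$, and it is disjoint from $\Delta$ by $\mathrm{Top}(\rho,z)$. By (B), it includes no bad cone. A component $Z'$ of $Z$ is a definable cone whose base is the downward closure of $A$. Finally, Lemma 5.3 for $Z'$, together with (S), shows that $\langle C,Z'\rangle$ is solvable. ⊣

If $\tau+\lambda\not\models\sigma$, let $Z$ be given by Claim 2. Otherwise put $Z=\emptyset$.

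*The construction.* We define drafts $(T^i,X^i)$, for $i\ge1$, for the target of $s$. Let $(T^1,X^1)=D_s$. A hole $H$ of $(T^i,X^i)$ is *active at stage $i$* if $r=s\langle T^i,H\rangle$ is not solvable. By Claim 1 and induction on $i$, such an $r$ is bad. We obtain $(T^{i+1},X^{i+1})$ by refining every active hole with a fresh copy of its $D_r$.

We also regard a copy of $G_0$ as the only active hole at stage $0$, replaced by $D_s$. If $H$ is active at stage $i$ and $j>i$, let $H^j$ be the cone of $T^j$ that has taken its place. By Lemma 4.2, $H^j\equiv_nH$. A node of $T^i$ outside the active holes is *settled*. It remains in place, and settled, at all later stages.

A *thread* is a sequence $\eta=(H_i)_{i\ge0}$ in which $H_i$ is active at stage $i$ and $H_{i+1}\subseteq H_i^{i+1}$. For $i\ge1$, let $c_i$ be the context $H_{i-1}^i\setminus H_i$, and let $h_i=\langle H_{i-1}^i,H_i\rangle$. By Claim 1, the sequence $s,h_1,h_2,\dots$ is a $J$-run. The chain $I_\eta=\bigcup_ib(H_i)$ is the sum of the spines of the $c_i$. By (D2), (K1) and the definition of $\lambda$,

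$$I_\eta\in K\qquad\text{and}\qquad\pi(s)+\mathrm{tp}\,I_\eta=\lambda.\tag{1}$$

Let $T^\infty$ consist of all settled nodes together with, for each thread $\eta$, a copy $Z_\eta$ of $Z$. This copy lies above $I_\eta$ and is incomparable with all other nodes. Let $X^\infty=\bigcup_iX^i$.

For an active hole $H$, let $H^\infty$ consist of the settled nodes of the cones $H^j$, and the forests $Z_\eta$ for the threads through $H$. Each of its nodes lies at or above a node of the nonempty downward closed part of the draft that replaced $H$. So $H^\infty$ is a tree, and it is a cone of $T^\infty$ with base $b(H)$. For the hole at stage $0$, it is $T^\infty$ itself. The construction gives two decompositions.

- **(L1)** If $H$ is active at stage $i<j$, then $H^\infty$ arises from $H^j$ by replacing each hole $H'\subseteq H^j$ that is active at stage $j$ by $H'^\infty$.
- **(L2)** Along a thread, $H_i^\infty=(c_{i+1}^\infty\oplus c_{i+2}^\infty\oplus\cdots)\cdot Z_\eta$, where $c_j^\infty=H_{j-1}^\infty\setminus H_j^\infty$ arises from $c_j$ by the same replacements.

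*Claim 3.* $H^\infty\equiv_nH$ for every active hole $H$.

*Proof of claim.* We prove $H^\infty\equiv_kH$ for all active holes at once, by induction on $k\le n$. The case $k=0$ is trivial. Assume the statement for some $k<n$, and let $H$ be active at stage $i$. By (L1) and Lemma 4.2,

$$(H^\infty,x)\equiv_k(H^j,x)\quad\text{for every }x\in H^j\text{ settled at stage }j>i.\tag{2}$$

We check the back-and-forth conditions. Let $y\in H$. The draft that replaced $H$ is full, so there is a settled $x\in H^{i+1}$ with $(H^{i+1},x)\equiv_{n-1}(H,y)$. By (2), $(H^\infty,x)\equiv_k(H,y)$.

Conversely, let $x\in H^\infty$. It suffices to find a forest $W\equiv_nH$ with $(H^\infty,x)\equiv_k(W,x)$. If $x$ is settled, some $H^j$ will do, by (2). Otherwise $x\in Z_\eta$ for a thread $\eta$ through $H$, so we are in the situation of Claim 2. Put

$$W=(c_{i+1}\oplus c_{i+2}\oplus\cdots)\cdot Z_\eta.$$

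The induction hypothesis gives $c_j^\infty\equiv_kc_j$ for all $j$, so $(H^\infty,x)\equiv_k(W,x)$ by (L2). By Lemma 4.4(2), there is an arrow $v$ from the state of $H$ to the state of some $G_{j-1}$ such that

$$[h_{i+1},h_{i+2},\dots]=[v]\oplus[g_j,g_{j+1},\dots].$$

Since $Z=\bigcap_lG_l$, we have $\mathrm{tp}\,G_{j-1}=[g_j,g_{j+1},\dots]\cdot\mathrm{tp}\,Z$. Hence $\mathrm{tp}\,W=[v]\cdot\mathrm{tp}\,G_{j-1}$, and this is $\mathrm{tp}\,H$ by the definition of an arrow. ⊣

*Claim 4.* $(T^\infty,X^\infty)$ is a draft for the target of $s$, and $sh$ is solvable for each of its exits $h$.

*Proof of claim.* By Claim 3, $T^\infty$ has the right type. Its holes are the inactive holes of the finite stages and the components of the forests $Z_\eta$.

An inactive hole of $(T^j,X^j)$ keeps its base. By (L1), Claim 3 and Lemma 4.2, it also keeps its exit $h$. So it satisfies (D2), and $sh$ is solvable.

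Consider the copy in $Z_\eta$ of a component $Z'$ of $Z$, and let $h$ be its exit. It satisfies (D2) by (1), Claim 2 and (G). Its context is $c_1^\infty\oplus c_2^\infty\oplus\cdots\oplus(Z\setminus Z')$. By Claim 3 and Lemma 4.4(1),

$$[sh]=[s,h_1,h_2,\dots]\oplus\mathrm{tp}(Z\setminus Z')=[g_0,g_1,\dots]\oplus\mathrm{tp}(Z\setminus Z')=\mathrm{tp}(C\setminus Z').$$

Hence $sh=\langle C,Z'\rangle$, which is solvable by Claim 2.

It remains to check (D1). Let $P\subseteq X^\infty$ be a path. If $P\subseteq X^j$ for some $j$, then $P$ is a path of $T^j$ by (L1), and we are done. Otherwise, for each $j$ there is exactly one hole $H_j$, active at stage $j$, such that $P$ meets $H_j^\infty$. These holes form a thread $\eta$, and $P\cap X^j=b(H_j)$ for all $j\ge1$. So $P=I_\eta$. Since $P$ is a path, $Z$ is empty, and therefore $\tau+\lambda\models\sigma$. Now (D1) follows from (1). ⊣

By Claim 4 and (S), the arrow $s$ is solvable. This contradicts the choice of $G_0$. ∎

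**Theorem 5.5.** *Let $\sigma$ be a first-order sentence and let $K\in\{\mathsf{All},\mathsf{Ctb},\mathsf{WO},\mathsf{Sca},\mathsf{Com}\}$. Every model of $\mathrm{Ax}(\sigma,K)$ is, for every $n$, $n$-equivalent to a $(\sigma,K)$-tree. Hence $\mathrm{Ax}(\sigma,K)$ axiomatizes the first-order theory of $(\sigma,K)$-trees.*

*Proof.* The axioms for $\mathsf{All}$ and $\mathsf{Ctb}$ coincide, so we may assume $K\neq\mathsf{All}$. We may also assume that $n$ is large and, by the Löwenheim–Skolem theorem, that the model $M$ is countable. Apply Lemma 5.4 with $\mathcal I=\emptyset$ and $C=M$. The resulting draft $(T,X)$ has no exits, so $X=T$. By (D1), $T$ is a $(\sigma,K)$-tree, and $T\equiv_nM$.

Thus a sentence true in all $(\sigma,K)$-trees is true in all models of the axioms, and is provable from them by Gödel's completeness theorem. The converse is Proposition 3.2. ∎

**Corollary 5.6.** *The first-order theory of bounded trees is axiomatized by Tree and Bd. Every model of these axioms is, for every $n$, $n$-equivalent to a bounded tree with countable paths.*

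*Proof.* Let $\sigma$ say that there is a greatest element. Then Leaf$_\sigma$ is trivial, and Bd implies Gen$_\sigma$. Apply Theorem 5.5 and Proposition 3.2. ∎

Every ordinal $0<\alpha<\omega^\omega$ is characterized among the ordinals by a first-order sentence $\sigma_\alpha$ (see [14]). So $\mathrm{Ax}(\sigma_\alpha,\mathsf{WO})$ axiomatizes the theory of the trees whose paths all have order type $\alpha$.

### 5.3 Simpler Axioms Do Not Suffice

The obvious candidate for bounded trees is the scheme saying that every definable path contains a leaf. The following example adapts a familiar kind of counterexample from branching time logic (compare [13]).

**Proposition 5.7.** *There is a coloured tree in which every definable path contains a leaf, but Bd fails.*

*Proof.* Take all finite words over $\{0,1,2,3\}$, together with the infinite words whose letters are eventually of one parity, ordered by prefix. Colour the finite words that end in an odd letter.

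Given a leafless path and finitely many parameters, choose a word $w$ on the path that is a prefix of no parameter. Exchanging $0$ with $2$ and $1$ with $3$ in the position following $w$, in all words that extend $w$, is an automorphism. It fixes the parameters and moves the path. So no leafless path is definable.

Let $\rho(x,y)$ say that $x<y$, that neither is a leaf, and that exactly one is coloured. Then $\mathrm{Ser}(\rho)$ holds. The second conjunct of $\mathrm{Top}(\rho,z)$ fails if $z$ is a leaf, and the third fails otherwise. ∎

**Proposition 5.8.** *The first-order theory of bounded trees is not finitely axiomatizable.*

*Proof.* Fix $n$, and let $B_k$ be the uncoloured full binary tree of height $k$. Choose $k<l$ with $B_k\equiv_nB_l$, and write $B_l=c\cdot B_k$. Let $T$ be the tree underlying $c\oplus c\oplus\cdots$. Let $T_i$ consist of $i$ copies of $c$ followed by $B_k$, so that $T_i\equiv_nB_l$.

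We show $T\equiv_jB_l$ by induction on $j\le n$. If this holds for some $j<n$, then $(T,x)\equiv_j(T_i,x)$ for every $x$ in the first $i$ copies of $c$, by Lemma 4.2. Every node of $T$ lies in some copy. Every node of $B_l=T_1$ is moved into $c$ by some automorphism. These two facts give $T\equiv_{j+1}B_l$.

The spine of $T$ is definable, as the set of nodes that lie below a chain of $l+2$ nodes. Bd fails when $\rho$ is the order on the spine. So for every $n$, some tree that violates Bd is $n$-equivalent to a finite tree. ∎

## 6. Quantifiers over Paths

*Path logic* adds variables $B$ that range over all paths, with atomic formulas $x\in B$ and $B=B'$. Let $\mathrm{Top}(\rho,B)$ be obtained from $\mathrm{Top}(\rho,z)$ by writing "$\in B$" for "$<z$".

---

- **P1.** Tree; every $B$ is a maximal chain; every node belongs to some $B$.
- **P2.** $\forall x\,(x\in B\leftrightarrow x\in B')\to B=B'$.
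- **P3.** $\mathrm{Ser}(\rho)\to\exists B\,\mathrm{Top}(\rho,B)$, for every formula $\rho$ of path logic.
- **P4$_K$.** Every $B$ satisfies Definition 2.3, for all sets and relations definable in path logic.

*Figure 3. Axioms for path logic, over two-sorted first-order logic.*

---

**Theorem 6.1.** *For each of the five classes $K$, a sentence of path logic is true in all trees with paths in $K$ iff it is provable from P1–P3 and P4$_K$. In particular, P1–P3 axiomatize path logic on the class of all trees.*

*Proof.* For the soundness of P3, extend the chain $I$ in the proof of Proposition 3.2 to a path. The other axioms are clearly sound.

Suppose that $\varphi$ is not provable. It then fails in a Henkin model $(M,\mathcal B)$ of the axioms, where $\mathcal B$ is some family of paths of $M$. Form the tree $\widehat M=M\cup\mathcal B$ by placing each $B$ above its members and marking $\mathcal B$ with a new colour. First-order formulas about $\widehat M$ and formulas of path logic about $(M,\mathcal B)$ translate into each other.

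The tree $\widehat M$ satisfies Lin$_K$ by P4$_K$, since each of its chains ${\downarrow}a$ is an initial segment of some $B$ followed by one point. If $\mathrm{Ser}(\rho)$ holds in $\widehat M$, then $\rho$ relates only nodes of $M$, so P3 gives Bd. By Theorem 5.5, applied as in Corollary 5.6, there is for every $n$ a bounded tree $N'\equiv_n\widehat M$ with paths in $K$.

For large $n$, the tree $N'$ refutes the translation of $\varphi$ and shares the following properties of $\widehat M$. The marked nodes are exactly the leaves, and the other nodes form a tree $N$. The nodes strictly below a leaf form a path of $N$, and distinct leaves give distinct paths.

Every path of $N$ extends to a path of $N'$, which has a leaf. So the leaves of $N'$ correspond to *all* paths of $N$. Hence $\varphi$ fails in $N$ under the standard semantics, and the paths of $N$ are in $K$ by (K1). ∎

## 7. Conclusion

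We axiomatized the theory of bounded trees, the theories of $(\sigma,K)$-trees, and path logic on arbitrary trees. In each case, the undefinable paths are accounted for by one scheme about definable binary relations. The reason is Lemma 4.4: within a $\mathcal J$-class, a single definable limit determines how all other limits can be continued.

The argument relies on the closure properties (K1) and (K2), and on the fact that $\sigma$ is a single sentence. It therefore does not cover the trees whose paths all have a given order type $\alpha\ge\omega^\omega$, or those whose paths all satisfy an infinite theory. We leave these cases open.

## References

1. R. Backofen, J. Rogers and K. Vijay-Shanker. A first-order axiomatization of the theory of finite trees. *Journal of Logic, Language and Information* 4:5–39, 1995.
2. T. Colcombet. Green's relations and their use in automata theory. In *LATA 2011*, LNCS 6638, pages 1–21, 2011.
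3. K. Doets. Monadic $\Pi^1_1$-theories of $\Pi^1_1$-properties. *Notre Dame Journal of Formal Logic* 30:224–240, 1989.
4. A. Gheerbrant and B. ten Cate. Complete axiomatizations of fragments of monadic second-order logic on finite trees. *Logical Methods in Computer Science* 8(4:12), 2012.
5. V. Goranko and R. Kellerman. Classes and theories of trees associated with a class of linear orders. *Logic Journal of the IGPL* 19:217–232, 2011.
6. Y. Gurevich and S. Shelah. The decision problem for branching time logic. *Journal of Symbolic Logic* 50:668–681, 1985.
7. R. Kellerman. First-order theories of bounded trees. *Archive for Mathematical Logic* 61, 2022.
8. R. Kellerman. Bounded elementary extensions of trees with unbounded paths. arXiv:2607.18942, 2026.
9. R. Kellerman and V. Goranko. Approximating trees as coloured linear orders and complete axiomatisations of some classes of trees. *Journal of Symbolic Logic* 86, 2021.
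10. D. Perrin and J.-É. Pin. *Infinite Words*. Elsevier, 2004.
11. M. O. Rabin. Decidability of second-order theories and automata on infinite trees. *Transactions of the American Mathematical Society* 141:1–35, 1969.
12. M. Reynolds. An axiomatization of full computation tree logic. *Journal of Symbolic Logic* 66:1011–1057, 2001.
13. M. Reynolds. An axiomatization of Prior's Ockhamist logic of historical necessity. In *Advances in Modal Logic* 4, pages 355–370, 2003.
14. J. G. Rosenstein. *Linear Orderings*. Academic Press, 1982.
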